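\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={5.8in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newcommand{\UG}{\textsc{Min-Unique-Games$(q)$}\xspace}
\newcommand{\UGC}{\textsc{Min-Unique-Games$(q)$-Full}\xspace}
\newcommand{\UGMax}{\textsc{Max-Unique-Games$(q)$-Full}\xspace}
\newcommand{\LinC}{\textsc{Min-Lin-Eq$(q)$-Full}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title{Tight loss functions for unique games on complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
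\maketitle

\begin{abstract}
A robust algorithm for a constraint satisfaction problem violates at most an $f(\eps)$-fraction of the constraints of a $(1-\eps)$-satisfiable instance, in time independent of $\eps$. For \UG on complete graphs, M\'eot, de Mesmay, M\"uhlenthaler and Newman achieved the loss function $f(\eps)=\eps+(16+o(1))\eps^2$. We determine how small the second-order term can be. For every $\gamma>0$ we give a deterministic combinatorial algorithm with loss $\eps+\gamma\eps^2$, valid for all $\eps\in[0,1]$, that runs in time $q^{O(1/\gamma)}2^{O(1/\gamma^2)}n^{O(1)}$. This yields a PTAS for an arbitrary number of labels. Loss $\eps+o(\eps^2)$ is impossible in polynomial time unless $\mathrm{FPT}=\mathrm{W}[1]$. For fixed $q$ we obtain loss $\eps+\eps^2/\sqrt{\log(2/\eps)}$ in polynomial time. Unless 3SAT can be solved in time $2^{N^{1-\Omega(1)}}$, neither this power of the logarithm nor either power of $1/\gamma$ in the runtime can be improved. These lower bounds hold already for linear equations modulo $q$.
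\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) is \emph{$(1-\eps)$-satisfiable} if some assignment violates at most an $\eps$-fraction of its constraints. An algorithm is \emph{robust}, in the sense of Zwick~\cite{Zwi98}, if on such an instance it violates at most an $f(\eps)$-fraction, where the \emph{loss function} $f$ tends to $0$ with $\eps$ and the runtime does not depend on $\eps$. No loss function is smaller than $\eps$. M\'eot, de Mesmay, M\"uhlenthaler and Newman~\cite{MMMN} call an algorithm \emph{super robust} if $f(\eps)=\eps+O(\eps^2)$, and they gave such an algorithm for \textsc{Unique-Games} on complete graphs. We ask what the best loss function for this problem is.

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices and $m$ edges, and let $[q]=\{0,\dots,q-1\}$. Each edge $uv$ carries permutations $\pi_{uv}=\pi_{vu}^{-1}$ of $[q]$. An assignment $x:V\to[q]$ satisfies the edge if $x_v=\pi_{uv}(x_u)$, and the \emph{cost} of $x$ is the number of edges it violates. Unless we say otherwise, $G$ is complete and $q$ is part of the input. Runtimes refer to the RAM model.

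\begin{problem}[\UGC]
Given a complete graph with a permutation of $[q]$ on each edge, find an assignment of minimum cost.
\end{problem}

\begin{problem}[\LinC]
Solve the same problem when every constraint has the form $x_u-x_v\equiv c_{uv}\pmod q$.
\end{problem}

We write \UG for the first problem on a general graph, and \UGMax for the problem of maximizing the number of satisfied edges of a complete graph.

\subparagraph*{Our results.}
Our main result (Theorem~\ref{T:main}) is a deterministic algorithm for \UGC that, for any $\gamma\in(0,1]$, has
\[
\text{loss}\quad \eps+\gamma\eps^2 \qquad\text{and runtime}\qquad q^{O(1/\gamma)}\,2^{O(1/\gamma^2)}\,n^{O(1)} .
\]
The guarantee holds for every $\eps\in[0,1]$ and every $q$, and the constants in the $O(\cdot)$ notation are absolute. With randomization the dependence on $n$ is $n^2$. The algorithm extends to graphs of minimum degree $\alpha n$ for any fixed $\alpha>0$. In particular, \UGC has a polynomial-time approximation scheme (PTAS) for arbitrary $q$ (Section~\ref{sec:ptas}). The first step of the algorithm alone lowers the constant $16$ of~\cite{MMMN} to $1$ within the same runtime $O(qn^3)$ (Theorem~\ref{T:one}).

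We also prove matching lower bounds (Section~\ref{sec:hard}). The situation for polynomial-time algorithms is as follows, where $\gamma,c>0$ are arbitrary constants.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
 & Achievable loss & Impossible loss & Assumption\\\hline
arbitrary $q$ & $\eps+\gamma\eps^2$ & $\eps+o(\eps^2)$ & $\mathrm{FPT}\ne\mathrm{W}[1]$\\
fixed $q\ge2$ & $\eps+\gamma\eps^2/\log^{1/2}\frac2\eps$ & $\eps+O(\eps^2/\log^{1/2+c}\frac2\eps)$ & SH\\
 & & $\eps+O(\eps^{2+c})$ & $\mathrm{P}\ne\mathrm{NP}$
\end{tabular}
\end{center}
Here SH is the Satisfiability Hypothesis of Stearns and Hunt~\cite{SH90}: for no $c>0$ can 3SAT formulas of size $S$ be decided in time $2^{O(S^{1-c})}$. It is unaffected by the recently announced refutations of the Exponential Time Hypothesis; see~\cite{MIT26}, which also justifies this formulation. Under SH, the exponents $1/\gamma$ and $1/\gamma^2$ in our runtime are both optimal up to a factor $\gamma^{-o(1)}$. We do not determine these lower-order factors.

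\subparagraph*{Background on Unique-Games.}
Khot~\cite{Kho02} conjectured that, on general graphs and with enough labels, almost satisfiable instances are NP-hard to tell apart from instances in which almost nothing can be satisfied. A proof has been announced~\cite{Ope26}; we do not use it. On expanders, and hence on complete graphs, there are robust algorithms whose loss does not depend on $q$~\cite{AKKSTV,GS11}. They give constant-factor approximations, but not the leading term $\eps$.

\subparagraph*{Previous results.}
The closest work is~\cite{MMMN}, which achieves loss $\eps+c_\eps\eps^2$ for $\eps<1/2$, with $c_\eps\to16$ as $\eps\to0$. For constant $q$, Karpinski and Schudy~\cite{KS09} gave a PTAS on everywhere-dense graphs. They fix the vertices whose label is clear from a vote and run an additive approximation scheme on the others. We use the same division, so for constant $q$ our algorithm is close to theirs. A similar two-phase approach underlies recent work on complete instances of Boolean Min-CSPs~\cite{CFLL26}.

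Large alphabets are an obstacle for the additive scheme. For constant $q$, additive error $\delta n^2$ is achievable by exhaustive sampling~\cite{AKK99}, with a dependence $2^{O(1/\delta^2)}$ on $\delta$~\cite{MS08}. For dense 2-CSPs with large alphabets, the known schemes take quasi-polynomial time~\cite{AIM14,MM15}. Whether \UGMax has a PTAS for non-constant $q$ is left open in~\cite{MMMN}. Our main technical result (Theorem~\ref{T:core}) is an additive scheme for unique games that is polynomial in $q$. We also show that there is no multiplicative one unless $\mathrm P=\mathrm{NP}$.

As for hardness, \LinC is NP-hard for $q=2$~\cite{GG06}, and was shown in~\cite{MMMN} to be hard for $q\ge3$ under randomized reductions. Our reduction is deterministic for every $q$. Golowich~\cite{Gol26} recently proved that an exponent quadratic in $1/\delta$ is necessary for free games with large alphabets, using an asymmetric construction and a Hadamard-like code. Our reduction for fixed $q$ is similar in spirit, but needs only two labels.\footnote{The preprint~\cite{GMRS21} announces time $2^{\tilde O(1/\delta)}$ for estimating dense \textsc{Max-Cut}. We do not use this claim. The same bound for linear equations modulo $2$ would refute SH, by Lemma~\ref{L:fixedgap}.} Our reduction for large $q$ uses a partition gadget in the style of Feige~\cite{Fei98}, as do the parameterized lower bounds for maximum coverage~\cite{Man20}.

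\section{Pivot Algorithm and the Core}\label{sec:pivot}

All our guarantees are increasing in $\eps$, so we assume that the minimum cost is exactly $\OPT=\eps m$. Fix an optimal assignment $x^*$. As in~\cite{MMMN}, an edge is \emph{green} if $x^*$ satisfies it and \emph{red} otherwise. The following procedure starts with the pivot step of~\cite{ACN08,MMMN}, and then accepts the outcome of a vote only when the margin is large.

\algbox{{\bf Pivot and Vote}

\smallskip
{\it Input:} An instance of \UGC, a pivot $p\in V$, a label $a\in[q]$ and a margin $d\ge0$.
\begin{enumerate}
\item Set $\tilde x_p=a$, and $\tilde x_v=\pi_{pv}(a)$ for $v\ne p$.
\item Each vertex $u$ casts the vote $\pi_{uv}(\tilde x_u)$ at each neighbor $v$. If some label receives more than $\deg(v)/2+d$ votes at $v$, then $v$ is \emph{decided} and takes this label.
\item Return the labels of the decided vertices and the set $U$ of the other vertices, which we call the \emph{core}.
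\end{enumerate}}

If $a=x^*_p$, then $\tilde x$ differs from $x^*$ exactly at the vertices joined to $p$ by a red edge. Averaged over $p$, there are $\eps(n-1)$ of these.

\begin{lemma}\label{L:core}
Apply Step 2, on any graph, to an assignment $\tilde x$ that differs from $x^*$ on at most $d$ vertices. Then each decided vertex $v$ takes the label $x_v^*$, and each $v\in U$ is incident to at least $\deg(v)/2-2d$ red edges.
\end{lemma}

\begin{proof}
Replacing $\tilde x$ by $x^*$ changes the number of votes for any label at $v$ by at most $d$. If $v$ is decided with label $b$, then $b$ has a strict majority under $x^*$. Hence $x_v^*=b$, since otherwise relabeling $v$ would improve $x^*$. If $v\in U$, then $x^*_v$ has at most $\deg(v)/2+2d$ votes under $x^*$, and these votes correspond to the green edges at $v$.
\end{proof}

For $v\in U$, let $h_v(b)$ be the number of edges from $v$ to decided vertices that are satisfied when $v$ has label $b$. Finding the best labels for the core is then an instance of the following problem.

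\begin{problem}[\textsc{Core}]
Given a simple graph on a set $U$ of $k$ vertices, a permutation of $[q]$ on each edge and rewards $h_v:[q]\to\mathbb Z$, find $x:U\to[q]$ maximizing
\[
F(x)=\sum_{v\in U}h_v(x_v)+\bigl|\{\text{edges satisfied by }x\}\bigr|.
\]
\end{problem}

Even ignoring the edges inside the core improves on the constant $16$.

\begin{theorem}\label{T:one}
There is a deterministic $O(qn^3)$-time algorithm for \UGC with loss $\eps+\eps^2/(1-16\eps)^2$ for $\eps\le1/24$.
\end{theorem}

\begin{proof}
Let $c_0$ be the least cost of $\tilde x$ over all pairs $(p,a)$, and let $d=2c_0/n$. For each $(p,a)$, run Pivot and Vote and give each $v\in U$ a label maximizing $h_v$. This takes $O(n^2)$ time per pair. Output the best result.

Consider a pivot $p$ with at most $\eps(n-1)$ red edges, and $a=x_p^*$. It shows that $\eps m\le c_0\le\eps m+\eps(n-1)^2\le3\eps m$, so $\eps(n-1)\le d\le3\eps(n-1)$. By Lemma~\ref{L:core}, the resulting cost is at most $\eps m+\binom{|U|}2\le(\eps+\kappa^2)m$, where $\kappa=|U|/n$. Moreover, the red degrees in $U$ sum to at least $\kappa(1-12\eps)m$. This sum is at most $2\eps m$, so $\kappa\le4\eps$. It is also at most $\eps m+\binom{|U|}2$, so $\kappa(1-12\eps)\le\eps+\kappa^2\le\eps+4\eps\kappa$. Thus $\kappa\le\eps/(1-16\eps)$.
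\end{proof}

\section{The Forecast Voting Algorithm}\label{sec:voting}

In this section we prove our main theorem.

\begin{theorem}\label{T:main}
There is a deterministic algorithm that, given $\gamma\in(0,1]$ and a $(1-\eps)$-satisfiable instance of \UGC with $0\le\eps\le1$, returns an assignment of cost at most $(\eps+\gamma\eps^2)m$. Its runtime is $q^{O(1/\gamma)}2^{O(1/\gamma^2)}n^9$.
\end{theorem}

Since the core has $O(\eps n)$ vertices, the task is to solve \textsc{Core} with additive error a small multiple of $k^2$. We do this in Section~\ref{sec:corealg} and deduce Theorem~\ref{T:main} in Section~\ref{sec:full}.

\subsection{The Algorithm for the Core}\label{sec:corealg}

\begin{theorem}\label{T:core}
For $\delta\in(0,1]$, an assignment $x$ for \textsc{Core} with $\max F-F(x)\le\delta k^2$ can be found deterministically in time $q^{O(1/\delta)}2^{O(1/\delta^2)}k^8$. The same bound can be achieved in expectation in time $q^{O(1/\delta)}2^{O(1/\delta^2)}k^2$.
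\end{theorem}

The idea is as follows. We guess the labels of $t=O(1/\delta)$ random pivots, and each pivot proposes one label to every vertex. A vertex with many satisfied edges is likely to find its optimal label early in the resulting list. Next we forecast how many votes each list entry receives in the optimum, by guessing the list positions of $t^2$ random vertices. Guessing every position in full would cost $t^{t^2}$. However, late positions account for few satisfied edges, so we can afford to poll them less often and to discount their votes. This brings the number of guesses down to $2^{O(t^2)}$. Finally, repeated voting finds an assignment that nearly lives up to the forecast.

Assume that $k$ and $t$ are powers of two, and fix an order on $U$. Suppose each vertex $v$ has a list of labels $\lambda_v(0),\dots,\lambda_v(t)$, possibly with repetitions. For \emph{positions} $i,j\in\{0,\dots,t\}$, we say that $(u,i)$ \emph{supports} $(v,j)$, and write $(u,i)\to(v,j)$, if
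\begin{itemize}
\item $i,j\ge1$, $uv$ is an edge and $\pi_{uv}(\lambda_u(i))=\lambda_v(j)$, and
\item either $i>j$, or $i=j$ and $u>v$.
\end{itemize}
We divide the positions $1,\dots,t$ into \emph{levels}. For each integer $\ell\ge0$ with $32^\ell\le t$, define the level, its sample size and its discount by
\[
I_\ell=\{j\le t: 32^\ell\le j<32^{\ell+1}\},\qquad s_\ell=t^2/2^\ell,\qquad \eta_\ell=16^\ell/t\le1 .
\]

\algbox{{\bf Forecast Voting Algorithm}

\smallskip
{\it Input:} An instance of \textsc{Core} and the parameter $t$.
\begin{enumerate}
\item Draw pairwise independent uniform vertices $p_1,\dots,p_t$. Independently of them, draw $4$-wise independent uniform vertices $u_1,\dots,u_{t^2}$.
\item For each $(a_1,\dots,a_t)\in[q]^t$, form the following lists. The label $\lambda_v(0)$ maximizes $h_v$. For $j\ge1$, $\lambda_v(j)=\pi_{p_jv}(a_j)$ if $p_jv$ is an edge, and $\lambda_v(j)=\lambda_v(0)$ otherwise.
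\item For each choice of guesses $g_{\ell,r}\in I_\ell\cup\{0\}$, one for every level $\ell$ and every $1\le r\le s_\ell$, form the \emph{forecast}
\[
z_v(j)=\sum_\ell(1-\eta_\ell)\,\frac{k}{s_\ell}\,\bigl|\{r\le s_\ell:(u_r,g_{\ell,r})\to(v,j)\}\bigr| .
\]
\item Turn each forecast into an assignment using Lemma~\ref{L:rounds}.
\item Output the assignment with the largest value of $F$.
\end{enumerate}}

We prove Theorem~\ref{T:core} via the following lemma.

\begin{lemma}\label{L:mainlemma}
The output $x$ of the Forecast Voting Algorithm satisfies $\Ex F(x)\ge\max F-13k^2/t$.
\end{lemma}

We begin with Step 4. A \emph{profile} $y$ gives each vertex $v$ a probability distribution $y_v$ on positions. Write $w_+=\max(w,0)$, set $\theta=18k/t$, and define
\begin{align*}
T_v(j;y)&=\sum_{(u,i)\to(v,j)}y_u(i),\\
F'(y)&=\sum_{v,j}y_v(j)\bigl(h_v(\lambda_v(j))+T_v(j;y)\bigr),\\
\Phi_z(y)&=\sum_{v,j}y_v(j)\bigl(h_v(\lambda_v(j))+z_v(j)\bigr)-\frac1\theta\sum_{v,j}\bigl(z_v(j)-T_v(j;y)\bigr)_+^2 .
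\end{align*}
Thus $\Phi_z$ replaces the tally $T$ by the forecast and pays a penalty for every forecast that is too high. Unlike $F'$, it is concave.

\begin{lemma}\label{L:rounds}
Given the lists and a forecast $z$, we can find in time $t^{O(1)}k^2$ an assignment $x$ with $F(x)\ge\max_y\Phi_z(y)-5.5\,k^2/t$.
\end{lemma}

\begin{proof}
We maximize $\Phi_z$ by the method of Frank and Wolfe~\cite{FW56}. Start from any profile $y^0$. In round $r=0,1,\dots,t^3-1$, each vertex $u$ votes for a position $i$ maximizing the partial derivative
\[
h_u(\lambda_u(i))+z_u(i)+\frac2\theta\sum_{(v,j):\,(u,i)\to(v,j)}\bigl(z_v(j)-T_v(j;y^r)\bigr)_+ .
\]
These votes form a profile $y'$, and we set $y^{r+1}=y^r+\beta(y'-y^r)$ with $\beta=2/(r+2)$. A round takes $O(t^2k^2)$ operations.

Let $\Delta_r=\max\Phi_z-\Phi_z(y^r)$. Concavity and the choice of $y'$ give $\langle\nabla\Phi_z(y^r),y'-y^r\rangle\ge\Delta_r$. Every tally lies in $[0,k]$, those with $j=0$ vanish, and $(w+w')_+^2\le w_+^2+2w_+w'+w'^2$ for all real $w,w'$. Therefore
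\[
\Delta_{r+1}\le(1-\beta)\Delta_r+\beta^2C,\qquad\text{where } C=k^3t/\theta=k^2t^2/18 .
\]
By induction, $\Delta_r\le4C/(r+2)$ for $r\ge1$. So the last profile $y$ has $\Phi_z(y)\ge\max\Phi_z-k^2/t$.

For real $w$ we have $y_v(j)w\le w_+^2/\theta+\theta y_v(j)^2/4$. Apply this with $w=z_v(j)-T_v(j;y)$ and sum over $v$ and $j$. Since $\sum_jy_v(j)^2\le1$, we get
\[
F'(y)\ge\Phi_z(y)-k\theta/4=\Phi_z(y)-4.5\,k^2/t .
\]
Finally, $F'$ is affine in each $y_v$ separately. We can therefore replace the distributions $y_v$, one at a time, by single positions $j_v$ without decreasing $F'$. Let $x_v=\lambda_v(j_v)$. At this point $F'$ counts an edge at most once, and only if $x$ satisfies it. Hence $F(x)\ge F'(y)$.
\end{proof}

For the rest of this subsection, let $x^*$ be a maximizer of $F$, and consider the iteration of Step 2 with $a_j=x^*_{p_j}$ for all $j$. Let $d_v$ be the number of green edges at $v$. Let $f_v$ be the least $j$ such that $p_jv$ is a green edge, with $f_v=\infty$ if there is none. Set $j_v^*=f_v$ if $f_v$ is finite, in which case $\lambda_v(j_v^*)=x_v^*$, and set $j_v^*=0$ otherwise. Let $y^*$ be the profile that puts each $v$ at position $j_v^*$, and let
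\[
D_i=\sum_{v:\,f_v\ge i}d_v .
\]
Every green edge whose endpoints both have nonzero positions is counted by $F'(y^*)$, and position $0$ has the largest reward. Hence
\begin{equation}\label{eq:target}
F'(y^*)\ge F(x^*)-D_{t+1}.
\end{equation}

\begin{lemma}\label{L:tail}
For $1\le i\le t+1$, we have $\Ex D_i\le k^2/i$.
\end{lemma}

\begin{proof}
Fix $v$ and let $\rho=d_v/k$. The number $Z$ of indices $j<i$ such that $p_jv$ is a green edge has mean $\mu=(i-1)\rho$. Pairwise independence gives $\Ex Z^2\le\mu+\mu^2$, so $\Pr[Z>0]\ge\mu/(1+\mu)$ by the Cauchy--Schwarz inequality. Thus $d_v\Pr[f_v\ge i]\le k\rho/(1+(i-1)\rho)\le k/i$. Now sum over $v$.
\end{proof}

The next lemma explains the discounts. After discounting, the amount by which a count overshoots its mean is bounded independently of that mean.

\begin{lemma}\label{L:moment}
Let $Z$ be a sum of $4$-wise independent $\{0,1\}$-valued random variables, with mean $\mu$, and let $0<\eta\le1$. Then $\Ex\bigl((1-\eta)Z-\mu\bigr)_+^2\le1/\eta^2$.
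\end{lemma}

\begin{proof}
Let $X=Z-\mu$. Then $((1-\eta)Z-\mu)_+\le(X-\eta\mu)_+$. If $\mu\le1$, the expectation is at most $\Ex X^2\le1$. If $\mu>1$, use $(X-\eta\mu)_+\le X^2/(4\eta\mu)$ and $\Ex X^4\le\mu+3\mu^2\le4\mu^2$.
\end{proof}

Let $z$ be the forecast given by the \emph{correct} guesses: $g_{\ell,r}=j^*_{u_r}$ if this position lies in $I_\ell$, and $g_{\ell,r}=0$ otherwise.

\begin{lemma}\label{L:forecast}
For fixed pivots, the expectation over $u_1,\dots,u_{t^2}$ satisfies
\[
\Ex\,\Phi_z(y^*)\ge F'(y^*)-\sum_\ell\eta_\ell D_{32^\ell}-4.5\,k^2/t .
\]
\end{lemma}

\begin{proof}
Let $T_v^\ell(j)$ be the number of vertices $u$ with $j_u^*\in I_\ell$ and $(u,j_u^*)\to(v,j)$, so that $T_v(j;y^*)=\sum_\ell T_v^\ell(j)$. Let $z_v^\ell(j)$ be the term of $z_v(j)$ that comes from level $\ell$. The count in this term is a sum of $4$-wise independent indicators, with mean $s_\ell T_v^\ell(j)/k$. Hence $\Ex z_v^\ell(j)=(1-\eta_\ell)T_v^\ell(j)$, and the first sum in $\Phi_z(y^*)$ has expectation
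\[
F'(y^*)-\sum_\ell\eta_\ell\sum_vT_v^\ell(j_v^*) .
\]
The inner sum counts green edges at vertices $u$ with $j_u^*\in I_\ell$, so it is at most $D_{32^\ell}$.

It remains to bound the penalty. Write $\|X\|=(\Ex X^2)^{1/2}$. By Lemma~\ref{L:moment},
\[
\bigl\|(z_v^\ell(j)-T_v^\ell(j))_+\bigr\|\le\frac k{s_\ell\eta_\ell}=\frac k{8^\ell t}.
\]
A position $j\in I_i$ is supported only from levels $\ell\ge i$. The triangle inequality therefore gives $\|(z_v(j)-T_v(j;y^*))_+\|\le\frac87\cdot k/(8^it)$. Position $0$ contributes nothing, and $|I_i|\le31\cdot32^i$. So for each $v$,
\[
\sum_j\Ex\bigl(z_v(j)-T_v(j;y^*)\bigr)_+^2\le\sum_{i\ge0}31\cdot32^i\cdot\frac{64}{49}\cdot\frac{k^2}{64^it^2}\le\frac{81k^2}{t^2}.
\]
The expected penalty is at most $81k^3/(\theta t^2)=4.5\,k^2/t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:mainlemma}]
Lemma~\ref{L:tail} gives $\Ex D_{t+1}\le k^2/t$ and $\sum_\ell\eta_\ell\,\Ex D_{32^\ell}\le\sum_\ell2^{-\ell}k^2/t\le2k^2/t$. By \eqref{eq:target} and Lemma~\ref{L:forecast}, $\Ex\,\Phi_z(y^*)\ge F(x^*)-7.5\,k^2/t$. The algorithm tries the correct guesses, and Lemma~\ref{L:rounds} loses a further $5.5\,k^2/t$.
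\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:core}]
Add isolated vertices with zero rewards to make $k$ a power of two, which at most doubles it. Let $t$ be the least power of two with $t\ge52/\delta$. Lemma~\ref{L:mainlemma} then gives the error bound in expectation. Step 2 has $q^t$ iterations, and for each of them the number of choices in Step 3 is at most
\[
\prod_\ell32^{(\ell+1)s_\ell}\le32^{4t^2}.
\]
This proves the randomized statement.

To derandomize, take a field with $Q=\max(k,t^2)$ elements and a $(Q/k)$-to-one map from it onto $U$. Obtain the $p_j$ by evaluating a random polynomial of degree at most $1$ at $t$ distinct points. Obtain the $u_r$ in the same way from a polynomial of degree at most $3$. Then try all $Q^6$ pairs of polynomials.
\end{proof}

\subsection{The Algorithm for \UGC}\label{sec:full}

\algbox{{\bf Main Algorithm}

\smallskip
{\it Input:} An instance of \UGC and $\gamma\in(0,1]$. Let $\delta=\gamma/1024$.
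\begin{enumerate}
\item Apply Theorem~\ref{T:core} to the whole graph, with zero rewards.
\item For each $p\in V$ and $a\in[q]$, run Pivot and Vote with margin $d=(n-1)/8$, and label the core using Theorem~\ref{T:core}.
\item Output the assignment of least cost.
\end{enumerate}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Note that $n^2\le4m$. If $\eps\ge1/16$, the cost found in Step 1 exceeds $\OPT$ by at most $4\delta m\le\gamma\eps^2m$.

Suppose that $\eps<1/16$. By Markov's inequality, at least half of the vertices are incident to at most $2\eps(n-1)\le d$ red edges. Take such a vertex as $p$, and take $a=x_p^*$. By Lemma~\ref{L:core}, the decided vertices agree with $x^*$, and every core vertex has at least $(n-1)/4$ red edges. Thus $|U|\le8\eps m/(n-1)=4\eps n$. The cost found in Step 2 exceeds $\OPT$ by at most $\delta|U|^2\le64\,\delta\eps^2m\le\gamma\eps^2m$. The algorithm uses Theorem~\ref{T:core} $qn+1$ times.
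\end{proof}

When $q$ is fixed, we can let $\gamma$ decrease with $n$. Logarithms are to base $2$.

\begin{corollary}\label{C:fixed}
For fixed $q$ and fixed $\gamma\in(0,1]$, there is a deterministic polynomial-time algorithm for \UGC with loss $\eps+\gamma\eps^2/\sqrt{\log(2/\eps)}$.
\end{corollary}

\begin{proof}
Run the Main Algorithm with parameter $\gamma/\sqrt{\log(2m)}$. It takes time $q^{O(\sqrt{\log n})}n^{O(1)}$. If $\eps=0$ its output is optimal, and otherwise $\eps\ge1/m$.
\end{proof}

\subsection{A Faster Randomized Algorithm}

\begin{theorem}
The guarantee of Theorem~\ref{T:main} can be achieved with probability at least $2/3$ in time $q^{O(1/\gamma)}2^{O(1/\gamma^2)}n^2$.
\end{theorem}

\begin{proof}
In the Main Algorithm, use one uniformly random pivot $p$, and use the randomized part of Theorem~\ref{T:core} with $\delta/2$ in place of $\delta$. If $\eps<1/16$, the pivot is suitable with probability at least $1/2$. In either case, by Markov's inequality, the relevant call to Theorem~\ref{T:core} has error at most $\delta k^2$ with probability at least $1/2$. Four independent repetitions suffice.
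\end{proof}

\subsection{Extension to Everywhere-Dense Case}

The extension in~\cite{MMMN} to graphs that are not complete loses a factor that depends on the density. This loss can be avoided, at every positive density. The proof is in Appendix~\ref{app:dense}.

\begin{theorem}\label{T:dense}
Let $\alpha,\gamma\in(0,1]$ and $\gamma'=\alpha^5\gamma$. On graphs of minimum degree at least $\alpha n$, there is a deterministic algorithm for \UG with loss $\eps+\gamma\eps^2$ and runtime $q^{O(1/\gamma')}2^{O(1/\gamma'^2)}n^{O(1)}$.
\end{theorem}

\section{PTAS}\label{sec:ptas}

Since $\eps\le1$, Theorem~\ref{T:main} with $\gamma=\tau$ gives an approximation scheme with no restriction on the alphabet.

\begin{theorem}
For $\tau\in(0,1]$, a $(1+\tau)$-approximation for \UGC can be computed deterministically in time $q^{O(1/\tau)}2^{O(1/\tau^2)}n^9$.
\end{theorem}

In the same way, Theorem~\ref{T:dense} gives a PTAS on everywhere-dense graphs. For \UGMax, Theorem~\ref{T:core} with zero rewards gives additive error $\tau n^2$ in polynomial time, for all $q$. This is the kind of guarantee that is used in~\cite{MMMN} for constant $q$. The following theorem, proved in Appendix~\ref{app:ptas}, rules out the two natural strengthenings.

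\begin{theorem}\label{T:noptas}
Let $q$ be part of the input.
\begin{enumerate}
\item[(a)] Unless $\mathrm{FPT}=\mathrm W[1]$, \UGC has no $(1+\tau)$-approximation in time $f(\tau)(nq)^{O(1)}$ for any computable $f$.
\item[(b)] Unless $\mathrm P=\mathrm{NP}$, \UGMax has no multiplicative PTAS.
\end{enumerate}
\end{theorem}

\section{Hardness}\label{sec:hard}

The first theorem of this section shows that the loss in Theorem~\ref{T:main} is optimal, as is the dependence of the runtime on $q$. As usual in parameterized complexity, the $o(\cdot)$ is assumed to have a computable rate.

\begin{theorem}\label{T:hardlarge}
Consider \LinC with $q\le n$ part of the input, and let $c>0$.
\begin{enumerate}
\item[(a)] Unless $\mathrm{FPT}=\mathrm W[1]$, no polynomial-time algorithm has loss $\eps+o(\eps^2)$.
\item[(b)] Under SH, no algorithm achieves loss $\eps+\gamma\eps^2$, for $\gamma$ given as input, in time $2^{\gamma^{-O(1)}}(nq)^{O(1/\gamma^{1-c})}$.
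\end{enumerate}
\end{theorem}

The second theorem matches Corollary~\ref{C:fixed} and the factor $2^{O(1/\gamma^2)}$.

\begin{theorem}\label{T:hardfixed}
Consider \LinC for any fixed $q\ge2$, and let $c>0$.
\begin{enumerate}
\item[(a)] Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm has loss $\eps+O(\eps^{2+c})$. In particular, the problem is NP-hard under deterministic reductions.
\item[(b)] Under SH, no polynomial-time algorithm has loss $\eps+O(\eps^2/\log^{1/2+c}(2/\eps))$.
\item[(c)] Under SH, no algorithm achieves loss $\eps+\gamma\eps^2$, for $\gamma$ given as input, in time $2^{O(1/\gamma^{2-c})}n^{O(1)}$.
\end{enumerate}
\end{theorem}

Both proofs build a hard core and surround it with many easy vertices. They are given in Appendix~\ref{app:hard}.

\appendix

\section{Analysis in the Everywhere-Dense Case}\label{app:dense}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
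Here $\alpha n^2/2\le m\le n^2/2$. Let $\delta=\alpha^5\gamma/2^{13}$. We run the following two procedures and keep the better result.

First, apply Theorem~\ref{T:core} to the whole graph. The error is at most $\delta n^2\le2\delta m/\alpha$. This is at most $\gamma\eps^2m$ if $\eps\ge\alpha^2/64$, so assume from now on that $\eps<\alpha^2/64$.

Second, add fewer than $n$ dummy elements to $V$ to make its size a power of two. Draw $s=\lceil256/\alpha^3\rceil$ pairwise independent uniform pivots from this set. We try all seeds, as in Theorem~\ref{T:core}, and all $q^s$ labelings of the pivots. Let $\tilde x_v$ be the plurality of the votes cast at $v$ by the adjacent pivots. Apply Step 2 of Pivot and Vote to $\tilde x$ with margin $d=\alpha n/8$, and label the core using Theorem~\ref{T:core}.

Consider the labeling of the pivots given by $x^*$. At most $8\eps m/(\alpha n)\le\alpha n/16$ vertices have more than a quarter of their edges red. For any other vertex $v$, let $X_i$ be $1$ if the $i$th pivot is joined to $v$ by a green edge, $-1$ if it is joined by a red edge, and $0$ otherwise. Then $\Ex X_i\ge\alpha/4$, and Chebyshev's inequality gives
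\[
\Pr[\tilde x_v\ne x_v^*]\le\Pr\Bigl[\sum_iX_i\le0\Bigr]\le\frac{16}{s\alpha^2}\le\frac\alpha{16}.
\]
So for some seed, $\tilde x$ and $x^*$ differ on at most $d$ vertices. By Lemma~\ref{L:core}, the decided vertices then agree with $x^*$, and each core vertex has at least $\alpha n/4$ red edges. Thus $|U|\le8\eps m/(\alpha n)$, and the error is at most $\delta|U|^2\le32\,\delta\eps^2m/\alpha^2\le\gamma\eps^2m$.
\end{proof}

\section{Hardness proofs}\label{app:hard}

We use Dinur's quasi-linear PCP theorem, followed by the linear-size reductions of Papadimitriou and Yannakakis.

\begin{theorem}[\cite{Din07,PY91}]\label{T:pcp}
There are constants $D$ and $\rho>0$ such that a 3SAT formula $\varphi$ of size $S$ can be mapped in polynomial time to each of the following, where $S\le N\le S\log^{O(1)}S$.
\begin{enumerate}
\item[(i)] A 3SAT formula with $N$ clauses, in which each variable occurs at most $D$ times. It is satisfiable if $\varphi$ is, and otherwise every assignment violates at least $\rho N$ clauses.
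\item[(ii)] A multigraph with $N$ vertices and maximum degree at most $D$, together with a number $C\ge\rho N$. Its maximum cut is at least $C$ if $\varphi$ is satisfiable, and at most $(1-\rho)C$ otherwise.
\end{enumerate}
\end{theorem}

A \emph{list instance} is an instance of \LinC on $k$ vertices together with sets $L_v\subseteq[q]$ of a common size $\ell\ge1$. Its value $\val$ is the largest number of edges satisfied by an assignment with $x_v\in L_v$ for all $v$. A reduction has \emph{gap} $\Gamma$ if it outputs a list instance and a number $A$ such that $\val\ge A$ on yes-instances and $\val\le A-\Gamma k^2$ on no-instances.

We enforce the lists by padding, in the spirit of~\cite{GG06,MMMN}.

\begin{lemma}\label{L:pad}
Given a list instance and a multiple $M\ge3\ell k$ of $\ell$, we can construct in time polynomial in $M$ and $q$ an instance of \LinC on $n=M+k$ vertices with
\[
\OPT=kM(1-1/\ell)+\tbinom k2-\val,\qquad \eps\le2k/M,\qquad\eps^2m\le2k^2 .
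\]
In particular, an assignment of cost at most $(\eps+\gamma\eps^2)m$ decides any gap $\Gamma>2\gamma$.
\end{lemma}

\begin{proof}
Add a set $W$ of $M$ vertices joined to each other by equality constraints. For each old vertex $v$ and each $b\in L_v$, put the constraint $x_v-x_w\equiv b$ on exactly $M/\ell$ of the edges $vw$ with $w\in W$.

Take an optimal assignment, and shift all labels so that the most frequent label in $W$ is $0$. Suppose that $j$ vertices of $W$ have other labels. Every vertex of $W$ then disagrees with at least $j$ vertices of $W$. Resetting $W$ to $0$ repairs at least $Mj/2$ edges and breaks at most $jk$, so $j=0$. Next, if $x_v\notin L_v$, then moving $x_v$ into $L_v$ repairs $M/\ell\ge k$ edges and breaks at most $k-1$. So the assignment respects the lists, and the formula for $\OPT$ follows. Finally, $\OPT\le k(n-1)$ gives $\eps\le2k/n$, which implies both inequalities.
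\end{proof}

\subsection{Large alphabets}

In a \emph{consistency game}, each of $K$ players chooses a strategy from its own explicitly given nonempty set. A \emph{test} names a first and a second player and Boolean functions $\phi,\phi'$ of their respective strategies. It passes if the two values are equal.

\begin{lemma}\label{L:game}
Consider consistency games in which each player takes part in at most $s\ge1$ tests. The problem of deciding whether all tests can pass or at least $\beta$ tests always fail reduces in polynomial time to list instances with $k=2sK$, only equality constraints, and gap $\beta/(16sK^2)$.
\end{lemma}

\begin{proof}
Create two vertices $(e,0),(e,1)$ for each test $e$. For a player who takes part in $s_i$ tests, create $2s-s_i$ private vertices. This gives $2sK$ vertices in total. A strategy $a$ \emph{owns} the private vertices of its player, and one vertex for each test $e$ of that player. This vertex is $(e,\phi(a))$ if the player is first in $e$, and $(e,1-\phi'(a))$ if the player is second. So each strategy owns exactly $2s$ vertices.

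The strategies serve as labels. The list $L_v$ consists of the owners of $v$, together with enough fresh labels, used in no other list, to make $\ell$ equal to the total number of strategies. Thus $q\le\ell(k+1)$. An assignment satisfies $\frac12\sum_v(n_v-1)$ edges, where $n_v\le2s$ is the number of vertices with the label of $v$.

If all tests pass, the sets owned by the chosen strategies partition the vertices. Hence $\val\ge A:=k(2s-1)/2$.

Now suppose that at least $\beta$ tests always fail, and fix an assignment that respects the lists. Call a label \emph{large} if more than $3s/2$ vertices use it. Fresh labels are not large. Two strategies of one player together own at most $2s+s_i\le3s$ vertices, so each player has at most one large strategy. Let each player choose its large strategy if it has one, and any strategy otherwise. For each failed test $e$, one of $(e,0),(e,1)$ is owned by no chosen strategy. Its label is not large, so it has $n_v\le3s/2$. Hence $\val\le A-\beta s/4$, and $\beta s/4=k^2\beta/(16sK^2)$.
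\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hardlarge}]
(a) We reduce from $\kappa$-\textsc{Clique}, $\kappa\ge3$, which is W[1]-hard~\cite{DF95}. Identify the vertices of the input graph with distinct vectors in $\mathbb F_2^r$, with $r$ minimal. There is one player for each pair $1\le i<j\le\kappa$, and its strategies are the ordered pairs $(v_i,v_j)$ of adjacent vertices. For any two players that share an index $i$, and each $w\in\mathbb F_2^r$, we test that they agree on $\langle w,v_i\rangle$.

A $\kappa$-clique passes all tests. If there is no $\kappa$-clique, then two players disagree on some $v_i$, and $\beta=2^{r-1}$ tests fail. We may take $s=2\kappa2^r$, and $K\le\kappa^2/2$. So Lemma~\ref{L:game} gives the gap
\begin{equation}\label{eq:cliquegap}
\Gamma=1/(16\kappa^5).
\end{equation}
Suppose that an algorithm has loss $\eps+g(\eps)\eps^2$ with $g(\eps)\to0$. Apply Lemma~\ref{L:pad} with $M=\ell k\,\psi(\kappa)$, where the integer $\psi(\kappa)\ge3$ is so large that $g(\eps)<\Gamma/2$ for all $\eps\le2/\psi(\kappa)$. Note that $q\le M$. The algorithm then decides \textsc{Clique} in fixed-parameter time.

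(b) Suppose that the runtime is $2^{O(1/\gamma^{b})}(nq)^{O(1/\gamma^{1-c})}$, where we may assume $b\ge1$ and $c<1$. Take the formula of Theorem~\ref{T:pcp}(i) and split its clauses into $K=\lceil N^{1/(2b)}\rceil$ groups of at most $\lceil N/K\rceil$ clauses. Each group is a player, and its strategies are the assignments to its variables that satisfy all its clauses. If some group has none, we reject. For each variable and any two groups containing it, we test that they agree on it. We may take $s=3D\lceil N/K\rceil$.

If the formula is satisfiable, all tests can pass. If fewer than $\beta=\rho N/D$ tests fail, then fewer than $\beta$ variables receive conflicting values, and we obtain an assignment violating fewer than $\rho N$ clauses. So Lemma~\ref{L:game} gives gap $\Omega(1/K)$. Lemma~\ref{L:pad} with $M=3\ell k$ gives an instance with $q\le n\le2^{O(N/K)}$. Taking $\gamma=\Theta(1/K)$ solves 3SAT in time $2^{O(\sqrt N+N/K^c)}$, which contradicts SH.
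\end{proof}

\subsection{Fixed alphabets}

For a symmetric matrix $J\in[-1,1]^{H\times H}$ with zero diagonal, let
\[
Q(J)=\frac1{H^2}\max_{\sigma\in\{\pm1\}^H}\sum_{u<v}J_{uv}\sigma_u\sigma_v .
\]
The sum is multilinear, so the maximum over $[-1,1]^H$ is the same. We realize $J$ by a pseudorandom blow-up, as in~\cite{AA07,MMMN}.

\begin{lemma}\label{L:blowup}
Fix $q\ge2$. From a rational matrix $J$ as above, we can compute in polynomial time a number $A_0$ and a list instance with all lists equal to $\{0,1\}$ such that $|\val/k^2-A_0-Q(J)/4|=O(1/H)$.
\end{lemma}

\begin{proof}
Identify the labels $0,1$ with the signs $+1,-1$. Consider a random constraint $x-x'\equiv c$, where $c=0$ with probability $w$, and each of $c=1$ and $c=-1$ has probability $(1-w)/2$. The signs $\sigma,\sigma'$ satisfy it with probability
\[
\tfrac{1+w}4+\tfrac{3w-1}4\,\sigma\sigma'\quad\text{if }q\ge3,\qquad\qquad\tfrac12+\tfrac{2w-1}2\,\sigma\sigma'\quad\text{if }q=2 .
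\]
So for each $u<v$ we can choose $w\in[0,1]$ to make this probability $A_{uv}+J_{uv}\sigma\sigma'/4$, for a known number $A_{uv}$. Take a prime $R\in(H,2H]$, and a map $c_{uv}:\mathbb F_R\to\{0,1,-1\}$ whose three frequencies are within $1/R$ of the chosen probabilities.

Replace each index $u$ by a cloud $\{u\}\times\mathbb F_R^4$, so that $k=HR^4$. For $u<v$, the edge between $(u,i)$ and $(v,j)$ gets the constant $c_{uv}(\langle i,j\rangle)$. The edges inside the clouds, of which there are at most $k^2/H$, get arbitrary constraints.

For $a\in\mathbb F_R\setminus\{0\}$, the matrix $(e^{2\pi\sqrt{-1}\,a\langle i,j\rangle/R})_{i,j}$ is $R^2$ times a unitary matrix. By Fourier inversion, for any $X,X'\subseteq\mathbb F_R^4$ and $r\in\mathbb F_R$, the number of pairs in $X\times X'$ with inner product $r$ is therefore within $R^2\sqrt{|X||X'|}\le R^6$ of $|X||X'|/R$. Given an assignment, apply this to every $r$ and to the label classes of two clouds $u<v$. The number of satisfied edges between these clouds is
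\[
R^8\bigl(A_{uv}+J_{uv}\bar\sigma_u\bar\sigma_v/4\bigr)\pm O(R^7),
\]
where $\bar\sigma_u\in[-1,1]$ is the average sign in cloud $u$. Sum over $u<v$, maximize, and set $A_0=H^{-2}\sum_{u<v}A_{uv}$.
\end{proof}

A direct encoding of a sparse graph on $N$ vertices would only give gap $1/N$. To obtain $1/\sqrt N$, we measure the size of a cut by the absolute value of a sum of random signs.

\begin{lemma}\label{L:clt}
For every $\zeta>0$ there is an integer $r$ such that any $j\ge r$ uniform signs $y_1,\dots,y_j$ that are $r$-wise independent satisfy $\Ex|y_1+\dots+y_j|=(1\pm\zeta)\sqrt{2j/\pi}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $r,j\to\infty$. Each fixed moment of $j^{-1/2}\sum_iy_i$ is eventually the same as for independent signs, and so tends to the Gaussian moment. By the method of moments, the sequence converges in distribution to a standard Gaussian. The second moments are bounded, so the expected absolute values converge to $\sqrt{2/\pi}$. This is a contradiction.
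\end{proof}

\begin{lemma}\label{L:fixedgap}
Fix $q\ge2$. There is a polynomial-time reduction from 3SAT formulas of size $S$ to list instances with $\ell=2$ and gap $\Omega(1/\sqrt N)$, where $N\le S\log^{O(1)}S$.
\end{lemma}

\begin{proof}
Take the multigraph of Theorem~\ref{T:pcp}(ii), with vertex set $X$, and orient its edges arbitrarily. We may assume that $N$ is large. Fix $\zeta>0$ with $(1+\zeta)\sqrt{1-\rho}<1-\zeta$, and take $r$ from Lemma~\ref{L:clt}. Let $Y$ be a multiset of $N^{O(r)}$ sign vectors, indexed by the edges, whose coordinates are uniform and $r$-wise independent. Polynomials of degree less than $r$ over a field of characteristic $2$ provide such a multiset. For $u\in X$ and $y\in Y$, let
\[
B_{u,y}=\frac1D\Bigl(\sum_{e\text{ leaves }u}y_e-\sum_{e\text{ enters }u}y_e\Bigr)\in[-1,1].
\]
For $\sigma\in\{\pm1\}^X$, the uncut edges cancel in $\sum_u\sigma_uB_{u,y}$. What remains is $\frac2D\sum_{e\in\operatorname{cut}(\sigma)}\pm y_e$, with signs that depend only on $\sigma$.

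Index $J$ by a left and a right copy of $X\times Y$, so that $H=2N|Y|$. The entry between the left index $(u,y)$ and the right index $(u',y')$ is $B_{u,y'}$, and the entries within each side are $0$. By multilinearity, indices with identical rows may be given the same sign. Choosing the signs on the right optimally, we get
\[
Q(J)=\frac1{4N}\max_\sigma\,\Ex_{y\in Y}\Bigl|\sum_u\sigma_uB_{u,y}\Bigr|=\frac1{2DN}\max_\sigma\,\Ex_{y\in Y}\Bigl|\sum_{e\in\operatorname{cut}(\sigma)}\pm y_e\Bigr| .
\]
Cuts with fewer than $r$ edges contribute less than $r$ to the last maximum. By Lemma~\ref{L:clt}, this maximum is at least $(1-\zeta)\sqrt{2C/\pi}$ if the formula is satisfiable, and at most $(1+\zeta)\sqrt{2(1-\rho)C/\pi}$ otherwise. Since $C\ge\rho N$, the two resulting bounds on $Q(J)$ differ by $\Omega(1/\sqrt N)$. Now apply Lemma~\ref{L:blowup}, whose error is only $O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hardfixed}]
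We may assume $c<1$. Combine Lemmas~\ref{L:fixedgap} and~\ref{L:pad}, with $M$ chosen as follows.

(a) Let $M=6k\lceil N^{1/c}\rceil$, so that $\eps^c\le1/N$. The algorithm achieves $\gamma=O(1/N)$ on this instance, and so decides 3SAT in polynomial time.

(b) Let $M=6k\cdot2^{\lceil N^{1/(1+c)}\rceil}$, so that $\log(2/\eps)\ge N^{1/(1+c)}$. The algorithm achieves $\gamma=O(N^{-(1/2+c)/(1+c)})=o(1/\sqrt N)$, and so decides 3SAT in time $2^{O(N^{1/(1+c)})}$.

(c) Let $M=6k$ and $\gamma=\Theta(1/\sqrt N)$. The algorithm decides 3SAT in time $2^{O(N^{1-c/2})}$.
\end{proof}

\subsection{Limits of the approximation schemes}\label{app:ptas}

A \emph{partial instance} on the vertices $1,\dots,k$ has, for each pair $u<v$, an injection $\rho_{uv}$ from a possibly empty subset of the label set $\Lambda$ into $\Lambda$. The pair is satisfied if $\rho_{uv}(x_u)$ is defined and equals $x_v$. Let $\val$ be the maximum number of satisfied pairs.

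\begin{lemma}\label{L:partial}
A partial instance can be turned in polynomial time into a unique game on the same complete graph, with $q\le2k|\Lambda|$, whose maximum number of satisfied edges lies between $\val$ and $\val+2k^{3/2}$.
\end{lemma}

\begin{proof}
Take a prime $R\in(k,2k]$ and the label set $\Lambda\times\mathbb F_R$. Extend each $\rho_{uv}$ to a permutation $\bar\rho_{uv}$ of $\Lambda$. For $u<v$, let $\pi_{uv}(b,g)=(\bar\rho_{uv}(b),g)$ if $\rho_{uv}(b)$ is defined. Otherwise let $\pi_{uv}(b,g)=(\bar\rho_{uv}(b),g+u\cdot v)$. Setting all second coordinates to $0$ gives the lower bound.

Any assignment satisfies at most $\val$ edges by the first rule. Suppose that $uv$ and $u'v$ are both satisfied by the second rule, with $u<u'<v$. Then the second coordinates satisfy $g_{u'}-g_u=(u-u')\cdot v$, which determines $v$ from $u$ and $u'$. So if $e_v$ counts such edges from $v$ to smaller vertices, then $\sum_v\binom{e_v}2\le\binom k2$. By the Cauchy--Schwarz inequality, $\sum_ve_v\le k+k^{3/2}$.
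\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noptas}]
(a) Take the list instance built from $\kappa$-\textsc{Clique}, with the gap $\Gamma$ of \eqref{eq:cliquegap}. By first adding isolated vertices to the input graph, we may assume that $2k^{3/2}\le\Gamma k^2/4$. Letting $\rho_{uv}$ be the identity on $L_u\cap L_v$ gives a partial instance with the same value. Apply Lemma~\ref{L:partial}. A $(1+\Gamma/2)$-approximation has additive error at most $\Gamma k^2/4$, and therefore decides \textsc{Clique}.

(b) \textsc{Max-Cut} on simple graphs has no PTAS unless $\mathrm P=\mathrm{NP}$, by~\cite{PY91} and the PCP theorem. Given a graph on $N$ vertices with maximum cut $C\ge1$, replace each vertex by a cloud of $N^4$ vertices, and let $\Lambda=\{0,1\}$. Pairs in adjacent clouds must receive different labels, and all other pairs have the empty constraint. By multilinearity, $\val=N^8C$. The error in Lemma~\ref{L:partial} is $2N^{7.5}=o(N^8)$. So a PTAS for \UGMax would approximate $C$ within any constant factor greater than $1$, which is NP-hard.
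\end{proof}

\end{document}
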